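\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\Hs}{\mathcal H}
\newcommand{\m}{\mathfrak m}
\newcommand{\ff}{\mathbf f}
\newcommand{\hh}{\mathbf h}
\newcommand{\p}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Optimal regularization for the wave equation]{Optimal regularization rates for the inverse problem for the 1+1 dimensional wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

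\begin{document}

\begin{abstract}
The wave speed $c(x)$ on a half line is to be recovered from a Neumann-to-Dirichlet map that is known up to an error $\epsilon$ in the $L^2$ operator norm. For speeds bounded in $C^2$, Korpela, Lassas and Oksanen obtained a reconstruction with uniform error $O(\epsilon^{1/18})$. We give a direct method with error $O(\epsilon^{2/3})$ and prove that no method does better. More generally, we find the optimal rate, up to constant factors, for speeds bounded in $C^s$ for every $s>0$. It is $\epsilon^{s/(s+1)}$ for $s\ge1$, it is $|\log\epsilon|^{-s/(1-s)}$ for $1/2\le s<1$, and it is $|\log\epsilon|^{-2s(1+s)/(3-3s)}$ for $0<s<1/2$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the accuracy with which the speed $c(x)$ in the equation
\[
(\p_t^2-c(x)^2\p_x^2)u(t,x)=0
\]
can be computed from boundary measurements containing an error of size $\epsilon$. Korpela, Lassas and Oksanen \cite{KLO} constructed a regularization strategy with error $O(\epsilon^{1/18})$ for $C^2$ speeds, and noted that this rate need not be optimal. We show that the optimal exponent in their setting is $2/3$, and we determine the optimal rate on the whole H\"older scale.

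There are three regimes, which can be described informally as follows. If $c$ is Lipschitz, waves of all frequencies cross the medium, and the hardest feature to detect is a narrow bump. If $c$ is only bounded in $C^s$ with $s<1$, a ripple of frequency $N$ and amplitude $N^{-s}$ acts as a mirror that transmits a fraction of about $\exp(-N^{1-s})$ of a resonant wave. Changes of size $N^{-s}$ can be hidden behind it. If $s<1/2$, many hidden changes can together displace a structure of much lower frequency, and hence of much larger amplitude.

\subsection{Statement of the results}

Let $M=[0,\infty)$. Fix $0<C_0<1<C_1$, $m>1$, $L>0$ and
\[
T>T_0:=L/C_0.
\]
For $s>0$, let $j$ be the largest integer strictly less than $s$. The norm $\norm{c}_{C^s}$ is the sum of the supremum norms of $c,\dots,c^{(j)}$ and the H\"older seminorm of order $s-j$ of $c^{(j)}$. The admissible speeds are
\[
\D_s=\{c:\ C_0\le c\le C_1,\ \norm{c}_{C^s(M)}\le m,\ \supp(c-1)\subset(0,L)\}.
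\]
For integer $s$ we thus only ask that $c^{(s-1)}$ be Lipschitz. Our lower bounds use smooth speeds, so all results hold equally for the usual classes $C^s$. The setting of \cite{KLO} is the case $s=2$.

For $c\in\D_s$ and $f\in L^2(0,2T)$, let $u^f\in H^1((0,2T)\times M)$ solve
\begin{equation}\label{wave}
(\p_t^2-c^2\p_x^2)u=0,\qquad \p_xu(t,0)=f(t),\qquad u|_{t=0}=\p_tu|_{t=0}=0.
\end{equation}
The Neumann-to-Dirichlet map is $\Lambda_cf=u^f|_{x=0}$. The model and data spaces are the real Banach spaces
\[
X=L^\infty(M),\qquad Y=\mathcal L(L^2(0,2T)).
\]
The measurement is an arbitrary $\wt\Lambda\in Y$ with $\norm{\wt\Lambda-\Lambda_c}_Y\le\epsilon$.

As in \cite{KLO}, a \emph{regularization strategy} is a family of continuous maps $\mathcal R_\alpha:Y\to X$, $0<\alpha<\alpha_0$, such that $\mathcal R_\alpha\Lambda_c\to c$ as $\alpha\to0$ for each $c\in\D_s$. Together with a rule $\alpha(\epsilon)\to0$, it is \emph{admissible} if for each $c$ the worst error over all measurements tends to zero with $\epsilon$.

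Put
\begin{equation}\label{rate}
\omega_s(\epsilon)=
\begin{cases}
\epsilon^{\frac{s}{s+1}}, & s\ge1,\\[2pt]
|\log\epsilon|^{-\frac{s}{1-s}}, & \frac12\le s<1,\\[2pt]
|\log\epsilon|^{-\frac{2s(1+s)}{3(1-s)}}, & 0<s<\frac12.
\end{cases}
\end{equation}
Below, $\epsilon_0$, $C$, $C_2,C_3,\dots$ and the constants in $O(\cdot)$ and $\asymp$ are positive and depend only on $s,C_0,C_1,m,L,T$. The main result consists of the following two theorems.

\begin{theorem}\label{upper}
Let $s>0$. There is an admissible regularization strategy, with $\alpha(\epsilon)=C_2\epsilon^{1/(s+1)}$ if $s\ge1$ and $\alpha(\epsilon)=\epsilon^{1/2}$ if $s<1$, such that for $0<\epsilon<\epsilon_0$
\[
\sup\Big\{\norm{\mathcal R_{\alpha(\epsilon)}\wt\Lambda-c}_X:\ c\in\D_s,\ \wt\Lambda\in Y,\ \norm{\wt\Lambda-\Lambda_c}_Y\le\epsilon\Big\}\le C\omega_s(\epsilon).
\]
\end{theorem}

\begin{theorem}\label{lower}
Let $s>0$ and $0<\epsilon<\epsilon_0$. There are $c_1,c_2\in\D_s\cap C^\infty(M)$ such that
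\[
\norm{\Lambda_{c_1}-\Lambda_{c_2}}_Y\le\epsilon,\qquad \norm{c_1-c_2}_X\ge\omega_s(\epsilon)/C.
\]
\end{theorem}

In Theorem \ref{lower}, $\Lambda_{c_1}$ is a possible measurement for both speeds. Hence the supremum in Theorem \ref{upper} is at least $\omega_s(\epsilon)/(2C)$ for every map from $Y$ to $X$.

For $s\ge1$ our strategy is direct: one solves a family of linear integral equations, see \eqref{strategy1}. For $s<1$ it is given by \eqref{strategy2}, which contains an infimum over $\D_s$ and is not meant as a practical algorithm. The proofs also give the optimal rates for derivatives.

\begin{corollary}\label{deriv}
Let $j$ be an integer with $1\le j<s$. Theorems \ref{upper} and \ref{lower} hold with $X$ replaced by $C^j(M)$ and $\omega_s(\epsilon)$ replaced by $\epsilon^{(s-j)/(s+1)}$.
\end{corollary}

\subsection{Previous literature}

The strategy of \cite{KLO} is based on the Boundary Control method \cite{Bel}. For $C^3$ speeds it gives the exponent $1/54$ in the $C^2$ norm. That exponent was extended to discrete data in \cite{KLO2} and is the one used in the recent paper \cite{HKLO}. By Corollary \ref{deriv}, the optimal exponent in that case is $1/4$. We know of no earlier sharp rate for this noise model.

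The integral equation that we regularize is due to Krein \cite{Kre} and to Sondhi and Gopinath \cite{SG}. It is compared numerically with the method of \cite{KLO} in \cite{AB}. Lipschitz stability is known when the impedance has a square integrable derivative and the data are measured in stronger norms, see \cite{Sym,KIY,BG}. Estimates of this type lead to H\"older rates by interpolation. Our upper bound for $s\ge1$ is in the same spirit, and the point there is to lose nothing in the exponent.

Most of the work concerns $s<1$. Smoothing a H\"older coefficient at the scale of the wavelength is an idea of Colombini, De Giorgi and Spagnolo \cite{CDS}. Castro and Zuazua \cite{CZ} showed that such coefficients can trap waves and destroy observability. Comparing two media through a quotient of fundamental matrices is a standard way to prove uniqueness \cite{FY,Ben}, and Section \ref{sec:rough} is a quantitative version of it.

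Our examples are built from finite-gap potentials \cite{IM,GH} by the Gelfand--Levitan, or double commutation, method \cite{GL,GT}. We move them along an isospectral flow of the kind studied in \cite{PT}, and control them by the exponential representation of the Green's function, as in \cite{Cra,GS}. Exponential instability for other inverse problems has been obtained by entropy arguments, see \cite{Man,KRS,BLOS}.

\section{Travel time coordinates and reconstruction from exact data}\label{sec:exact}

Extend $c$ by one to $x<0$, and put
\[
\tau(x)=\int_0^x\frac{dx'}{c(x')},\qquad \chi=\tau^{-1},\qquad a(r)=\frac1{c(\chi(r))}.
\]
The impedance $a$ equals one outside $(0,T_0)$ and satisfies $\norm{a}_{C^s(\R)}\le C$. It determines $c$, since $\chi'=1/a$.

We write $\lambda=\xi+i\eta$ and $\hat f(\lambda)=\int e^{i\lambda t}f(t)\,dt$. In terms of $U=(u,\p_xu/(i\lambda))^\top$ and $r=\tau(x)$, the equation $\p_x^2u+\lambda^2c^{-2}u=0$ reads
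\begin{equation}\label{system}
\p_rU=i\lambda\begin{pmatrix}0&1/a\\ a&0\end{pmatrix}U.
\end{equation}
The right-going and left-going parts of $U$ are
\[
w=\begin{pmatrix}w_+\\ w_-\end{pmatrix}=S(a)U,\qquad
S(a)=\frac12\begin{pmatrix}a^{1/2}&a^{-1/2}\\ a^{1/2}&-a^{-1/2}\end{pmatrix}.
\]
As $|w_+|^2-|w_-|^2=\re(U_1\overline{U_2})$, we have
\begin{equation}\label{flux}
\p_r(|w_-|^2-|w_+|^2)=2\eta|w|^2.
\end{equation}
Define the transfer matrix by $w(r)=\Phi(r,\lambda)w(0)$. It is entire in $\lambda$ and has determinant one. If $J$ is the matrix that exchanges the two components, then
\begin{equation}\label{symm}
\Phi(r,-\lambda)=J\Phi(r,\lambda)J,\qquad \Phi(r,-\bar\lambda)=\overline{\Phi(r,\lambda)}.
\end{equation}

We use two special solutions. The first is $\phi=\Phi\,(0,1)^\top$, which equals $(0,e^{-i\lambda r})^\top$ for $r\le0$. By \eqref{flux},
\begin{equation}\label{growth}
|\phi_-|^2-|\phi_+|^2\ge e^{2\eta r}\qquad\text{for }\eta\ge0.
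\end{equation}
The second, $\psi$, is defined for $\eta>0$ by requiring $\psi_-=0$ for $r\ge T_0$. By \eqref{flux}, $|\psi_-|<|\psi_+|$ everywhere, and we normalize $\psi(0)=(1,R(\lambda))^\top$. Thus $R$ is the reflection coefficient. We set
\[
A=\phi_-,\qquad \sigma^-=\phi_+/\phi_-,\qquad \sigma^+=\psi_-/\psi_+,
\]
so that $|\sigma^\pm|<1$. The estimates that we need for these functions are proved in Appendix A.

Until the end of Section \ref{sec:lip} we assume $s\ge1$. Let $\Lambda^0f(t)=-\int_0^tf$ be the map for $c\equiv1$. By Lemma \ref{lem:lip} there are a constant $\gamma\in(0,1)$, uniform on $\D_s$, and a function $k$ vanishing on $(-\infty,0]$, such that
\begin{equation}\label{kernel}
(\Lambda^0-\Lambda_c)f=k*f,\qquad \norm{k}_{C^s((-\infty,2T])}\le C,
\end{equation}
and
\begin{equation}\label{coercive}
\langle k'*F,F\rangle\ge-(1-\gamma)\norm{F}_{L^2}^2
\end{equation}
for all real, compactly supported $F\in L^2(\R)$. For $0<r\le T_0$ put
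\begin{equation}\label{Kdef}
K(t)=\frac{k(t)-k(-t)}2,\qquad \K_rF(t)=\int_{-r}^rK'(t-t')F(t')\,dt'.
\end{equation}
The operator $\K_r$ is self-adjoint on $L^2(-r,r)$, and $I+\K_r\ge\gamma$ by \eqref{coercive}.

\begin{theorem}[\cite{Kre,SG}]\label{krein}
The function $F_r=(I+\K_r)^{-1}1$ is continuous on $[-r,r]$, and $a(r)=F_r(r)^2$.
\end{theorem}

We recall the argument, to show that Lipschitz regularity is enough.

\begin{proof}
Fix $r_0$ and let $F=F_{r_0}$. It is even by uniqueness, and continuous since $F=1-\K_{r_0}F$. Let $u$ be the wave that starts from rest at $t=-r_0$ with $\p_xu(t,0)=-F(t)$. The functions $w_\pm=\frac12(a^{1/2}\p_tu\mp a^{-1/2}\p_xu)$ satisfy
\begin{equation}\label{timesystem}
(\p_r\pm\p_t)w_\pm=bw_\mp,\qquad b=a'/(2a)\in L^\infty.
\end{equation}
At $r=0$ we have $w_+-w_-=F$ and $w_++w_-=F+k'*F$.

In the triangle $0\le r\le r_0-|t|$, the pair $w_\pm$ is the continuous solution of the Volterra equations obtained by integrating \eqref{timesystem} along characteristics, with $w_-=0$ on the front $t=r-r_0$. In particular $w_+=F(-r_0)$ on the front. The pair $w_\pm(r,t)+w_\mp(r,-t)$ also solves \eqref{timesystem}. At $r=0$ it equals $(1,1)$, because $F$ is even and $F+\K_{r_0}F=1$. By Gronwall's inequality in $r$, it coincides in the triangle with the solution $(\sqrt a,\sqrt a)$. At the vertex $(r_0,0)$ this gives $\sqrt{a(r_0)}=F(-r_0)$.
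\end{proof}

\section{Stability of the regularized problem for $s\ge1$}\label{sec:lip}

Choose a real even $\zeta\in C_0^\infty(-1,1)$ such that $|\hat\zeta|\le1$ on $\R$ and $\hat\zeta(\xi)=1+O(|\xi|^n)$ for an integer $n\ge s$. For instance, take $\hat\zeta=1-(1-\hat g^2)^n$, where $g$ is a smooth even probability density with small support. For $0<\alpha<T-T_0$ let $\zeta_\alpha(t)=\alpha^{-1}\zeta(t/\alpha)$. Given $\wt\Lambda\in Y$, define
\[
\wt k(t)=\big\langle(\Lambda^0-\wt\Lambda)\zeta_\alpha(\cdot-T+t/2),\ \zeta_\alpha(\cdot-T-t/2)\big\rangle,\qquad |t|\le2T_0.
\]
Both test functions are supported in $(0,2T)$, and $\wt k$ is smooth. Define $\wt K$ and $\wt\K_r$ from $\wt k$ by \eqref{Kdef}.

\begin{proposition}\label{prop:kernel}
If $\norm{\wt\Lambda-\Lambda_c}_Y\le\epsilon$, then on $[-2T_0,2T_0]$
\[
|\wt K-K|\le C(\alpha^s+\epsilon\alpha^{-1}),\qquad |\wt K'|\le C(1+\epsilon\alpha^{-2}),
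\]
and $I+\wt\K_r\ge\gamma-C\epsilon\alpha^{-2}$ for $r\le T_0$.
\end{proposition}

\begin{proof}
By \eqref{kernel}, $\wt k=k*\zeta_\alpha*\zeta_\alpha+e$, where
\[
|e|\le\epsilon\norm{\zeta_\alpha}_{L^2}^2\le C\epsilon\alpha^{-1},\qquad
|e'|\le\epsilon\norm{\zeta_\alpha}_{L^2}\norm{\zeta'_\alpha}_{L^2}\le C\epsilon\alpha^{-2}.
\]
The function $\zeta*\zeta$ has integral one, and its moments of orders $1,\dots,n-1$ vanish. The first two bounds now follow from Taylor's formula and \eqref{kernel}. For the third, note that \eqref{coercive} and $|\hat\zeta|\le1$ give
\[
\langle k'*\zeta_\alpha*\zeta_\alpha*F,F\rangle\ge-(1-\gamma)\norm{\zeta_\alpha*F}_{L^2}^2\ge-(1-\gamma)\norm{F}_{L^2}^2.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:solve}
Suppose that $I+\wt\K_r\ge\gamma/2$ and $|\wt K'|\le C$. Then $\wt F_r=(I+\wt\K_r)^{-1}1$ satisfies
$\norm{\wt F_r-F_r}_{L^\infty}\le C\norm{\wt K-K}_{L^\infty}$.
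\end{proposition}

\begin{proof}
Both $\K_r$ and $\wt\K_r$ are uniformly bounded from $L^2$ to $L^\infty$. By the identity $(I+\K)^{-1}=I-\K(I+\K)^{-1}$, the inverses of $I+\K_r$ and $I+\wt\K_r$ are uniformly bounded on $L^\infty$. Differentiating the equation for $\wt F_r$ gives
\[
(I+\wt\K_r)\wt F_r'(t)=\wt F_r(r)\wt K'(t-r)-\wt F_r(-r)\wt K'(t+r).
\]
Hence $|\wt F_r|+|\wt F_r'|\le C$. Now $(I+\K_r)(F_r-\wt F_r)=(\wt\K_r-\K_r)\wt F_r$, and an integration by parts bounds the right side by $C\norm{\wt K-K}_{L^\infty}$.
\end{proof}

To define the strategy on all of $Y$, let $\nu$ be the bottom of the spectrum of $I+\wt\K_{T_0}$, and put
\[
\vartheta=\frac{1-\gamma/2}{\max\{1-\gamma/2,\,1-\nu\}}.
\]
Then $I+\vartheta\wt\K_r\ge\gamma/2$ for all $r\le T_0$, and $\vartheta=1$ when $\nu\ge\gamma/2$. Let $\wt F_r=(I+\vartheta\wt\K_r)^{-1}1$, and let $\wt a(r)$ be the point of $[1/C_1,1/C_0]$ nearest to $\wt F_r(r)^2$. Put $\wt\chi(r)=\int_0^rdr'/\wt a(r')$, so that $\wt\chi(T_0)\ge L$. We define
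\begin{equation}\label{strategy1}
\mathcal R_\alpha\wt\Lambda(x)=
\begin{cases}
1/\wt a(\wt\chi^{-1}(x)), & 0\le x\le L,\\
1, & x>L.
\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem \ref{upper} for $s\ge1$]
The function $\wt K\in C^1$ and the number $\vartheta$ depend continuously on $\wt\Lambda$. After rescaling $(-r,r)$ to $(-1,1)$, the invertible operator $I+\vartheta\wt\K_r$ on $C([-1,1])$ depends continuously on $(r,\wt\Lambda)\in[0,T_0]\times Y$. Hence $\wt a\in C([0,T_0])$ depends continuously on $\wt\Lambda$, and so does $\mathcal R_\alpha\wt\Lambda\in X$.

Suppose that $\norm{\wt\Lambda-\Lambda_c}_Y\le\epsilon\le\alpha^2/C_2^2$. If $C_2$ is large, Proposition \ref{prop:kernel} gives $\vartheta=1$. By Proposition \ref{prop:solve} and Theorem \ref{krein},
\[
|\wt a-a|+|\wt\chi-\chi|\le C(\alpha^s+\epsilon/\alpha)\qquad\text{on }[0,T_0].
\]
As $c$ is Lipschitz, at $x=\wt\chi(r)\le L$ we obtain
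\[
|\mathcal R_\alpha\wt\Lambda(x)-c(x)|\le\Big|\frac1{\wt a(r)}-\frac1{a(r)}\Big|+|c(\chi(r))-c(\wt\chi(r))|\le C(\alpha^s+\epsilon/\alpha).
\]
The case $\epsilon=0$ shows that $\mathcal R_\alpha$ is a regularization strategy. Since $s\ge1$, the choice $\alpha=C_2\epsilon^{1/(s+1)}$ satisfies $\epsilon\le\alpha^2/C_2^2$ for $\epsilon\le1$, and it gives the stated rate.
\end{proof}

\section{Stability for $0<s<1$}\label{sec:rough}

The remaining cases of Theorem \ref{upper} follow from a conditional stability estimate.

\begin{theorem}\label{stability}
Let $0<s<1$ and $c_1,c_2\in\D_s$. If $\norm{\Lambda_{c_1}-\Lambda_{c_2}}_Y\le\epsilon<\epsilon_0$, then $\norm{c_1-c_2}_X\le C\omega_s(\epsilon)$.
\end{theorem}

We attach the index $j=1,2$ to the objects of Section \ref{sec:exact} for the speed $c_j$. Let $C_3\ge2$ be a large constant, and put
\[
\ell=\ell(\lambda)=(1+|\lambda|)^{1-s},\qquad \eta_0=\frac{|\log\epsilon|}{2T}.
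\]
Define $N$ by $C_3\ell(4N)=\eta_0$, and let
\[
H=N\quad\text{if }s\ge1/2,\qquad H=N^{(2+2s)/3}\quad\text{if }s<1/2.
\]
Then $H^{-s}\asymp\omega_s(\epsilon)$ and $(N/H)^3\asymp1+N^{1-2s}$. Throughout the section $\epsilon$ is small and $\lambda$ lies in the disc $|\lambda|<4N$. In this disc we distinguish the sets
\[
\Omega=\{\eta\ge C_3\ell\},\qquad \Sigma=\{|\eta|<C_3\ell\}\subset\{|\eta|<\eta_0\}.
\]

For $s<1/2$ we will need to compare the two media at different travel times. Fix $r\in[0,T_0]$. For $d\in\R$ let
\[
r_1=r+\min(d,0),\qquad r_2=r-\max(d,0),
\]
so that $r_1-r_2=d$ and $\max(r_1,r_2)=r$. Let $\Psi_j$ be the matrix with columns $\psi_j,\phi_j$, and put
\[
P=\Phi_1(r_1)\Phi_2(r_2)^{-1},\qquad Q=\Psi_1(r_1)\Psi_2(r_2)^{-1}.
\]
The matrix $P$ is entire, while $Q$ has better bounds away from the real axis. We combine them into
\[
G_d(\lambda)=
\begin{cases}
Q(\lambda), & \eta>\eta_0,\\
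P(\lambda), & |\eta|\le\eta_0,\\
JQ(-\lambda)J, & \eta<-\eta_0.
\end{cases}
\]
Finally, let
\[
v_d=\log\norm{G_d},\qquad V_d(\varrho)=\sup_{|\lambda|\le\varrho}v_d,\qquad D_d=\log\Big|\frac{A_1(r_1)}{A_2(r_2)}\Big|.
\]
Since $\det G_d=1$, we have $v_d\ge0$. By \eqref{symm}, $v_d$ is even in both $\xi$ and $\eta$. By \eqref{symm} and \eqref{growth}, $D_d$ is even in $\xi$, continuous for $\eta\ge0$, and harmonic for $\eta>0$.

\begin{proposition}\label{prop:G}
For a suitable $C_3$, the following hold uniformly in $r,d,d'$.
\begin{enumerate}
\item[(i)] There is a holomorphic matrix $\wt G_d$ on $|\lambda|<4N$ with $\norm{\wt G_d-G_d}\le1/N$. The value of $v_d$ at the centre of any circle in this disc exceeds its mean over the circle by at most one.
\item[(ii)] For $\eta\ge0$ we have $|D_d|\le v_d+C$. In $\Omega$ we have $v_d\le|D_d|+C$, and the off-diagonal entries of $G_d$ are $O(e^{|D_d|}\ell/\eta)$.
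\item[(iii)] We have $|v_d-v_{d'}|\le C+|d-d'|(|\eta|+C\ell)$ and, for $\eta\ge0$,
\[
|D_d-D_{d'}-(d-d')\eta|\le C+C|d-d'|\ell.
\]
\item[(iv)] $V_0(2N)\le C(N/H)^3$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) As $\Psi_j=\Phi_j\left(\begin{smallmatrix}1&0\\ R_j&1\end{smallmatrix}\right)$, we have
\[
\norm{Q-P}=|R_1-R_2|\,|\phi_1(r_1)|\,|\phi_2(r_2)|.
\]
Here $|\phi_j(r_j)|\le Ce^{T_0\eta+C\ell}$, by Lemma \ref{lem:holder}(a) if $r_j\ge0$ and trivially otherwise. For $2\le\eta\le\eta_0+1$, estimate \eqref{A4} gives $|R_1-R_2|\le Ce^{C\ell-2T\eta}$. Thus, for $C_3$ large,
\begin{equation}\label{QP}
\norm{Q-P}\le Ce^{-(T-T_0)\eta}\qquad\text{in }\Omega\cap\{\eta\le\eta_0+1\}.
\end{equation}
Replace the jumps of $G_d$ by smooth transitions in the strips $\eta_0\le|\eta|\le\eta_0+1$, using a cutoff in $\eta$. By \eqref{QP}, both the change in $G_d$ and the $\bar\p$-derivative of the result are $O(e^{-(T-T_0)\eta_0})$. Subtract the Cauchy transform, over the disc, of this derivative. This gives a holomorphic $\wt G_d$ with
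\[
\norm{\wt G_d-G_d}\le CNe^{-(T-T_0)\eta_0}\le1/N.
\]
The function $\log\norm{\wt G_d}$ is subharmonic and differs from $v_d$ by at most $1/2$.

(ii) For $\eta\ge0$ we have $G_d\phi_2(r_2)=\phi_1(r_1)$. As $\norm{G_d^{-1}}=\norm{G_d}$ and $|\phi_j|\asymp|A_j|$, the first bound follows. Since $\det\Psi_j=1$,
\[
\Psi_j=\begin{pmatrix}1&\sigma_j^-\\ \sigma_j^+&1\end{pmatrix}
\diag\Big(\frac1{A_j(1-\sigma_j^+\sigma_j^-)},\,A_j\Big).
\]
By Lemma \ref{lem:holder}(c), $|\sigma_j^\pm|\le C\ell/\eta\le1/2$ in $\Omega$ when $C_3$ is large. This proves the other two bounds for $Q$, and \eqref{QP} transfers them to $G_d$.

(iii) When $d$ is changed to $d'$, the points $r_1,r_2$ move by a total distance $|d-d'|$. The matrix $G_d$ is multiplied on the two sides by the corresponding transfer matrices. Now apply Lemma \ref{lem:holder}(a) and (b).

(iv) By (i), $V_0(2N)\le1+CN^{-2}\int_{|\lambda|<3N}v_0$, the integral being taken with respect to area. The set $\Sigma$ has area $O(N^{2-s})$, and $v_0\le CN^{1-s}$ there by Lemma \ref{lem:holder}(a). So $\Sigma$ contributes $O(N^{1-2s})$.

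In $\Omega$ we have $v_0\le C+g_1+g_2$, where $g_j=\log|A_j(r)|-r\eta$ is harmonic and nonnegative in the upper half plane by \eqref{growth}. Any such function satisfies
\[
\int_{|\lambda|<3N,\ \eta>0}g\le CN^2g(iN).
\]
Indeed, by scaling and the Poisson representation, it suffices to check this for $N=1$ and the functions $\eta$ and $\eta/|\lambda-t|^2$, $t\in\R$. For $|t|\le6$ use the local integrability of $1/|\lambda-t|$, and for $|t|>6$ use $|\lambda-t|\asymp|i-t|$. Lemma \ref{lem:holder}(d) completes the proof.
\end{proof}

For $s\ge1/2$, part (iv) says that $G_0$ is bounded on $|\lambda|\le H$. We will prove the same for $s<1/2$ with a suitable $d$. The first step is to show that $v_d$ is small near the real axis. The idea is that otherwise a change of $d$ would produce a ridge along the axis, which a subharmonic function cannot have.

\begin{lemma}\label{lem:ridge}
There is a constant $\delta_0\in(0,s]$ such that for all $d$ and $C\le\varrho\le N$,
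\[
v_d\le C+C\varrho^{-\delta_0}V_d(2\varrho)\qquad\text{on }\Sigma\cap\{|\lambda|\le\varrho\}.
\]
\end{lemma}

\begin{proof}
Fix $\xi_0\in[-\varrho,\varrho]$, and let $W(h)$ be the supremum of $v_d$ over $|\lambda-\xi_0|\le h$. We claim that for a small constant $\delta>0$ and a large constant $C_4\ge3C_3$,
\begin{equation}\label{contract}
W(h)\le\max\{(1-\delta)W(12h),\,C_4\}\qquad\text{if }C_4\varrho^{1-s}\le h\le\varrho/12.
\end{equation}
Starting from $h=C_4\varrho^{1-s}$, we can iterate \eqref{contract} at least $s\log_{12}\varrho-C$ times, and the lemma follows. In the proof of \eqref{contract}, the constants $C$ do not depend on $\delta$ or $C_4$. Note that $\ell\le3\varrho^{1-s}$ in the discs considered, so their points with $\eta\ge h$ lie in $\Omega$.

Write $W=W(12h)$. If \eqref{contract} fails, then $W>C_4$ and $v_d(\lambda_*)>(1-\delta)W$ for some $\lambda_*$ with $|\lambda_*-\xi_0|\le h$. Let $\mathcal C$ be the circle of radius $10h$ about $\lambda_*$. By Proposition \ref{prop:G}(i), the mean of $W-v_d\ge0$ over $\mathcal C$ is at most $\delta W+1$. At least a third of $\mathcal C$ lies in $\{\eta\ge4h\}$. By (ii), at some point of this arc $\pm D_d\ge(1-3\delta)W-C$, for one choice of sign.

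The harmonic function $W+C\mp D_d$ is nonnegative in the upper half of the disc $|\lambda-\xi_0|<12h$. For $\delta$ small and $C_4$ large, Harnack's inequality gives
\[
\pm D_d\ge W-C\delta W-C\ge W/2\qquad\text{on }\mathcal O=\{|\lambda-\xi_0|\le11h,\ \eta\ge h\}.
\]
Put $t=W/(22h)$, $d'=d\mp t$ and $E=C(1+t\varrho^{1-s})$. On $\mathcal O$ we have $t\eta\le W/2$, hence $|D_d\mp t\eta|=\pm D_d-t\eta$. By (ii), (iii) and symmetry, $v_{d'}\le W-t|\eta|+E$ on $\mathcal O$ and on its mirror image. On the rest of $\mathcal C$ we have $|\eta|<h$, and (iii) gives $v_{d'}\le W+th+E$. Thus
\[
v_{d'}\le W-t|\eta|+2th+E\qquad\text{on }\mathcal C.
\]
The mean of $|\eta|$ over $\mathcal C$ is at least $20h/\pi>6h$. By (iii) and (i),
\[
(1-\delta)W-th-E\le v_{d'}(\lambda_*)\le1+W-4th+E.
\]
Therefore $3W/22\le\delta W+2E+1\le(\delta+C/C_4)W$. This is false for $\delta$ small and $C_4$ large.
\end{proof}

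So $D_d$ is close to a harmonic function that vanishes on the real axis. Such a function, being even in $\xi$, is a combination of $\im\lambda,\im\lambda^3,\dots$. The choice of $d$ removes the first term, and the second explains the definition of $H$.

\begin{proposition}\label{prop:cubic}
There is $d\in\R$ such that $V_d(H)\le C$.
\end{proposition}

\begin{proof}
We may assume $s<1/2$. By Proposition \ref{prop:G}(iii), $D_d(iH)\to\pm\infty$ as $d\to\pm\infty$, so we can choose $d$ with $D_d(iH)=0$. Put
\[
\Theta=\sup_{H\le\varrho\le2N}(H/\varrho)^3V_d(\varrho)<\infty,\qquad Z=1+\Theta H^{-\delta_0}.
\]
As $H$ is large, it suffices to prove $\Theta\le CZ$.

Parts (ii)--(iv) at $\lambda=iN$ give
\begin{equation}\label{dbound}
|d|N\le C(N/H)^3+2|D_d(iN)|\le C(1+\Theta)(N/H)^3.
\end{equation}
Consider the harmonic function $u=D_d-d\eta$ in the upper half disc of radius $N$. On the arc,
\[
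|u|\le|D_0|+C+C|d|N^{1-s}\le CZ(N/H)^3.
\]
On the diameter, Lemma \ref{lem:ridge} gives
\[
|u(\xi)|\le C+C\Theta\varrho^{-\delta_0}(\varrho/H)^3=:\beta(\varrho)\qquad\text{for }|\xi|\le\varrho,\quad H\le\varrho\le N.
\]
Split the boundary into the segment $[-H,H]$, the sets $\{\varrho_j<|\xi|\le\min(2\varrho_j,N)\}$ with $\varrho_j=2^jH<N$, $j\ge0$, and the arc. Accordingly, $u$ is a finite sum of bounded harmonic functions, each even in $\xi$. The first of them is $O(Z)$.

Let $f$ be one of the others. It vanishes on $(-\varrho,\varrho)$, where $\varrho=\varrho_j$ or $\varrho=N$. By reflection and evenness,
\[
f=\sum_{n\text{ odd}}f_n\im\lambda^n\quad\text{for }|\lambda|<\varrho,\qquad |f_n|\le2\varrho^{-n}\sup|f|.
\]
Hence $|f-f_1\eta|\le C(|\lambda|/\varrho)^3\sup|f|$ in the whole half disc, the case $|\lambda|\ge\varrho/2$ being trivial. Since $\sum_j\beta(2\varrho_j)\varrho_j^{-3}\le CZH^{-3}$, summation gives a real number $\nu$ with
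\[
|D_d-\nu\eta|\le CZ(1+|\lambda|/H)^3,\qquad |\lambda|\le N,\ \eta\ge0.
\]
At $\lambda=iH$ this yields $|\nu|H\le CZ$. Therefore $|D_d|\le CZ(1+|\lambda|/H)^3$ in the half disc.

For $H\le\varrho\le N$, use (ii) in $\Omega$ and Lemma \ref{lem:ridge} in $\Sigma$ to get $V_d(\varrho)\le CZ(\varrho/H)^3$. The first inequality in \eqref{dbound} now gives $|d|N\le CZ(N/H)^3$. By (iii) and (iv), the same bound for $V_d(\varrho)$ holds for $N\le\varrho\le2N$. Thus $\Theta\le CZ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stability}]
Take $d$ from Proposition \ref{prop:cubic}, so that $\norm{\wt G_d}\le C$ for $|\lambda|\le H$. The upper right entry $g$ of $\wt G_d$ satisfies $|g|\le CH^{1-s}/|\eta|$ on $|\lambda|=H$. Indeed, this follows from boundedness on $\Sigma$, and from Proposition \ref{prop:G}(ii) and symmetry elsewhere. On this circle $|1-\lambda^2/H^2|=2|\eta|/H$. The maximum principle for $(1-\lambda^2/H^2)g$ gives $|g(0)|\le CH^{-s}$, and Cauchy's estimate gives $\norm{\wt G_d'(0)}\le C/H$. As $\wt G_d-P$ is holomorphic and at most $1/N$ on the unit disc,
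\[
|P_{12}(0)|\le CH^{-s},\qquad \norm{P'(0)}\le C/H.
\]

Put $x_j=\chi_j(r_j)$ and $S_j=S(a_j(r_j))$. By \eqref{system}, $P(0)=S_1S_2^{-1}$, and
\[
P_{12}(0)=\sinh\Big(\frac12\log\frac{a_1(r_1)}{a_2(r_2)}\Big),\qquad
\big(S_1^{-1}P'(0)S_2\big)_{12}=i(x_1-x_2).
\]
Hence $|c_1(x_1)-c_2(x_2)|\le CH^{-s}$ and $|x_1-x_2|\le C/H$. Since $\max(r_1,r_2)=r$, the point $x(r)=\min\{\chi_1(r),\chi_2(r)\}$ lies between $x_1$ and $x_2$. By H\"older continuity, $|c_1-c_2|\le CH^{-s}$ at $x(r)$. As $r$ runs through $[0,T_0]$, these points cover $[0,L]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper} for $s<1$]
Following McShane's extension formula \cite{McS}, we define
\begin{equation}\label{strategy2}
\mathcal R_\alpha\wt\Lambda(x)=\inf_{\bar c\in\D_s}\Big\{\bar c(x)+\alpha^{-1}\norm{\wt\Lambda-\Lambda_{\bar c}}_Y\Big\}.
\end{equation}
This is a Lipschitz map from $Y$ to $X$. Suppose that $\norm{\wt\Lambda-\Lambda_c}_Y\le\alpha^2$. Taking $\bar c=c$ shows that $\mathcal R_\alpha\wt\Lambda\le c+\alpha$. If $\norm{\wt\Lambda-\Lambda_{\bar c}}_Y\ge C_1\alpha$, the expression in braces is at least $C_1\ge c(x)$. Otherwise, for small $\alpha$, Theorem \ref{stability} gives $\bar c\ge c-C\omega_s(\alpha^2+C_1\alpha)$. As $\omega_s$ is a power of the logarithm, we conclude that $\norm{\mathcal R_\alpha\wt\Lambda-c}_X\le C\omega_s(\alpha^2)$. This proves both the convergence for exact data and the stated rate.
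\end{proof}

\section{Optimality of the rates}\label{sec:lower}

\begin{proof}[Proof of Theorem \ref{lower} for $s\ge1$, and of Corollary \ref{deriv}]
Let $h=\epsilon^{1/(s+1)}$ and
\[
c_1=1,\qquad c_2(x)=1+\theta h^s\zeta\big((x-L/2)/h\big).
\]
For a small constant $\theta>0$ both speeds are in $\D_s$. By \eqref{A2}, \eqref{A3} and Lemma \ref{lem:lip},
\[
\norm{\Lambda_{c_1}-\Lambda_{c_2}}_Y\le C\norm{c_1-c_2}_{L^1}\le C\theta h^{s+1}\le\epsilon,
\]
if $\theta$ is small enough. The $j$th derivative of $c_1-c_2$ has supremum norm $\asymp h^{s-j}$, which proves both lower bounds.

For the upper bound in Corollary \ref{deriv}, extend $\mathcal R_\alpha\wt\Lambda$ by one to $x<0$ and convolve it with $\zeta_\alpha$. The error in $C^j$ is at most $C\alpha^{-j}\norm{\mathcal R_\alpha\wt\Lambda-c}_X+C\alpha^{s-j}$.
\end{proof}

From now on $0<s<1$. We construct a medium with two spectral gaps, place exponentially localized eigenfunctions in the upper gap, and move them inside the medium. The lower gap matters only for $s<1/2$, where it supplies the structure that is displaced.

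Let $\theta\in(0,1)$ be a small constant, to be fixed after Proposition \ref{prop:imp}, and let $N$ be large. In this section $H=N^{(2+2s)/3}$ if $s<1/2$ and $H=N^{1/2}$ otherwise, so that $H=o(N)$. Put
\[
E_1=H^2,\quad E_2=H^2+\theta H^{2-s},\quad E_3=N^2-\theta N^{2-s},\quad E_4=N^2+\theta N^{2-s}.
\]
We use the following classical existence theorem, see \cite{IM} and \cite[Chapter 1]{GH}. There is a real function $q_0$ on $\R$, bounded together with all its derivatives, such that $\Hs_0=-\p_r^2+q_0$ has spectrum $[0,E_1]\cup[E_2,E_3]\cup[E_4,\infty)$, and the kernel of $(\Hs_0-z)^{-1}$ on the diagonal is $ig_0/(2\sqrt z)$, where
\[
g_0(r,z)=\frac{(z-\mu_1(r))(z-\mu_2(r))}{\big(\prod_{i=1}^4(z-E_i)\big)^{1/2}}.
\]
Here $\mu_1\in[E_1,E_2]$ and $\mu_2\in[E_3,E_4]$ are smooth, and $\im\sqrt z>0$. The denominator is holomorphic off the two closed gaps and behaves like $z^2$ at infinity.

Let $r_*=L/8$. Choose $\delta$ with $10^3\le\delta\theta N^{1-s}\le2\cdot10^3$ and $\cos(\delta N)=0$, and set
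\[
p=\Big\lfloor\frac{r_*}{2\delta}\Big\rfloor\asymp\theta N^{1-s},\qquad z_j=N^2+\frac{jN}{p\delta}\in(E_3,E_4),\quad j=1,\dots,p.
\]
Let $n=p$ if $s<1/2$ and $n=1$ otherwise. Let $f_j$ be a real solution of $\Hs_0f_j=z_jf_j$ that decays at $-\infty$, normalized by $\int_{-\infty}^0f_j^2=1$, and let $\ff=(f_1,\dots,f_n)^\top$. For a parameter $t\in[p,2p]$ define
\[
\Gamma(r)=\int_{-\infty}^r\ff\ff^\top,\qquad \Gamma_t=e^tI+\Gamma,\qquad \varphi=e^{t/2}\Gamma_t^{-1}\ff.
\]
In the rest of this section, a prime on a function denotes $\p_r$.

\begin{lemma}\label{lem:local}
For $t\in[p,2p]$ we have
\[
\int_{\R\setminus[0,r_*]}|\varphi|^2\,dr\le2pe^{-p},\qquad \int_0^{r_*}|\varphi|^2\,dr\ge n/2.
\]
\end{lemma}

\begin{proof}
Let $\Pi_j$ be the polynomial of degree $p-1$ that equals one at $z_j$ and vanishes at the other $z_k$. Put
\[
F(\lambda)=\frac{N\cos(\delta\lambda)}{\delta(\lambda^2-N^2)},\qquad
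F_j(\lambda)=\Pi_j(\lambda^2)\Big(\frac{F(\lambda)}{F(\sqrt{z_j})}\Big)^{2p}.
\]
As $0<\sqrt{z_j}-N\le1/(2\delta)$, we have $|F(\sqrt{z_j})|\ge1/3$. If $\lambda^2$ is in the spectrum of $\Hs_0$, then $y=\delta|\lambda^2-N^2|/N\ge10^3$, $|F(\lambda)|\le1/y$, and
\[
|\Pi_j(\lambda^2)|\le\frac{(2yp)^{p-1}}{(j-1)!\,(p-j)!}\le(4ey)^p.
\]
Hence $\norm{F_j(\sqrt{\Hs_0})}\le(36e/10^3)^p\le e^{-2p}$.

The function $F_j$ is even, entire, of exponential type at most $r_*$, and square integrable on $\R$. By the Paley--Wiener theorem it is a superposition of the functions $\cos(h\lambda)$ with $|h|\le r_*$. Let $\nu\in\R^n$ and $f=1_{(-\infty,r_*)}\,\nu^\top\ff$. By finite speed of propagation,
\[
\cos(h\sqrt{\Hs_0})f=\sum_k\nu_k\cos(h\sqrt{z_k})f_k\qquad\text{on }r<0.
\]
So $F_j(\sqrt{\Hs_0})f=\nu_jf_j$ on $r<0$, and $|\nu_j|\le e^{-2p}\norm{f}_{L^2}$. It follows that $\Gamma(r_*)\ge e^{4p}/p$.

Finally, $|\varphi|^2=-(e^t\tr\Gamma_t^{-1})'$. The positive function $e^t\tr\Gamma_t^{-1}$ tends to $n$ at $-\infty$. At $r=0$ it is at least $n-e^{-t}\tr\Gamma(0)\ge n-pe^{-p}$, and at $r=r_*$ it is at most $p^2e^{-2p}$.
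\end{proof}

We next recall the double commutation formulas \cite{GL,GT}. Put
\[
q=q_0-2(\ff^\top\Gamma_t^{-1}\ff)',\qquad \Hs=-\p_r^2+q.
\]
For a solution $v$ of $\Hs_0v=zv$, where $z\notin\{z_1,\dots,z_n\}$, put
\[
\hh=\Big(\frac{f_jv'-f_j'v}{z_j-z}\Big)_{j=1}^n,\qquad \wt v=v-\ff^\top\Gamma_t^{-1}\hh.
\]
We have $\hh'=\ff v$ and $\ff'\ff^\top-\ff\ff'^\top=\Gamma_tZ-Z\Gamma_t$, where $Z=\diag(z_j)$. Using these identities, one checks by differentiation that
\begin{equation}\label{commute}
\Hs\varphi_j=z_j\varphi_j,\qquad \Hs\wt v=z\wt v,\qquad |\wt v|^2=|v|^2-(\hh^*\Gamma_t^{-1}\hh)'.
\end{equation}

The potential $q$ is bounded. Indeed, each $f=\nu^\top\ff$ solves $\prod_j(\Hs_0-z_j)f=0$, an equation with bounded coefficients. So $f(r)^2+f'(r)^2\le C_N\int_{r-1}^rf^2$, with a constant depending on $N$. This bounds $\ff^\top\Gamma_t^{-1}\ff$ and $\ff'^\top\Gamma_t^{-1}\ff'$, and hence $q$. Let $G=ig/(2\sqrt z)$ be the kernel of $(\Hs-z)^{-1}$ on the diagonal.

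We can write $\wt v=\mathsf av+\mathsf bv'$, where $\mathsf a=1+O(1/z)$ and $\mathsf b=O(1/z)$ are real rational functions of $z$ with poles only at the $z_j$. Letting $r\to-\infty$ shows that $v\mapsto\wt v$ preserves Wronskians. By \eqref{commute}, it also preserves square integrability at each of $\pm\infty$; at $-\infty$ we use that $\hh\to0$ for such solutions. Since $G$ is the product of the two Weyl solutions divided by their Wronskian,
\begin{equation}\label{gformula}
g=\mathsf a^2g_0+\mathsf a\mathsf b\,g_0'+\mathsf b^2\big(\tfrac12g_0''+(z-q_0)g_0\big)
\end{equation}
and
\begin{equation}\label{gidentity}
2gg''-g'^2+4(z-q)g^2=4z.
\end{equation}
In particular $g$ is holomorphic in $z$ off the closed gaps, real on the rest of the real axis, and equal to one at infinity. Our impedance is
\[
a(r,t)=g(r,0).
\]
The next proposition bounds it independently of the number of eigenvalues inserted.

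\begin{proposition}\label{prop:imp}
With constants independent of $\theta$ and $t$,
\[
|q|\le C\theta N^{2-s},\qquad |a'|\le C\theta N^{1-s},\qquad \norm{a-1}_{C^s(\R)}\le C\theta.
\]
Moreover,
\begin{equation}\label{amu}
a=\frac{\mu}{\sqrt{E_1E_2}}+O(\theta N^{-s}),
\end{equation}
where $\mu$, as a function of $r$, oscillates between $E_1$ and $E_2$. Each passage from one of these values to the other has length $(1+o(1))\pi/(2H)$ as $N\to\infty$.
\end{proposition}

\begin{proof}
As a function of $z$, $G$ maps the upper half plane into itself. Hence $\arg g$ is bounded and harmonic there, and $|\arg g|\le\pi/2$ on the positive axis. Since $g$ is real on the bands, $\arg g=0$ almost everywhere on them. On $(-\infty,0)$, the function $G$ is real, holomorphic, increasing, and positive near $-\infty$, so $\arg g=0$ there too. Therefore
\[
g(r,z)=\exp\int_{[E_1,E_2]\cup[E_3,E_4]}\frac{\varsigma(r,E)}{E-z}\,dE,\qquad |\varsigma|\le\frac12.
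\]
Letting $z\to\infty$ in \eqref{gidentity} gives $q=-2\int\varsigma\,dE$, which proves the bound for $q$.

On $(E_1,E_2)$ the function $G$ is again real, holomorphic and increasing. So for some $\mu\in[E_1,E_2]$ we have $\varsigma=1/2$ on $(E_1,\mu)$ and $\varsigma=-1/2$ on $(\mu,E_2)$. Thus
\[
f:=\sqrt{(z-E_1)(z-E_2)}\;g=(z-\mu)g_*,
\]
where $g_*$, the contribution of the upper gap, is holomorphic and equal to $1+O(\theta N^{-s})$ for $|z|\le N^2/2$. At $z=0$ this gives \eqref{amu}.

Being a simple zero of $f$, the function $\mu$ is smooth in $r$. By \eqref{gidentity},
\[
2ff''-f'^2+4(z-q)f^2=4z(z-E_1)(z-E_2).
\]
At $z=\mu$ this becomes
\[
\mu'^2g_*(r,\mu)^2=4\mu(\mu-E_1)(E_2-\mu).
\]
If $\mu$ is an endpoint of the gap, then $f=f'=0$ at $z=\mu$, and differentiating the identity for $f$ in $z$ shows that $\mu''\ne0$. Hence $\mu$ turns at the endpoints and nowhere else. Integrating the last equation gives the length of a passage.

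The function $\mu/\sqrt{E_1E_2}-1$ is $O(\theta H^{-s})$ and its derivative is $O(\theta H^{1-s})$, so its $C^s$ norm is $O(\theta)$. By \eqref{amu},
\[
|a(r+h)-a(r)|\le C\theta h^s\qquad\text{for }h\ge1/N.
\]
At $z=0$, \eqref{gidentity} says that $(\sqrt a)''=q\sqrt a$. Taylor's formula on an interval of length $1/N$ now gives $|a'|\le C\theta N^{1-s}$. This yields the H\"older bound for $h<1/N$ as well.
\end{proof}

We now compute how the medium depends on $t$. The function $v=\sqrt{g_0(\cdot,0)}$ is a bounded solution of $\Hs_0v=0$, and $\wt v^2=a$ by \eqref{gformula}. The vector $e^{t/2}\Gamma_t^{-1}\hh$ has derivative $\varphi\wt v$ and vanishes at $-\infty$. Its $j$th component is therefore $(\varphi_j\wt v'-\varphi_j'\wt v)/z_j$. Since $\p_t\wt v=e^{t/2}\varphi^\top\Gamma_t^{-1}\hh$, we obtain
\[
\p_t\frac1a=\p_rB_1,\qquad\text{where}\quad B_k=\sum_{j=1}^n\frac{y_j^2}{z_j^k},\quad y_j=\frac{\varphi_j}{\sqrt a}.
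\]
So there is a function $\chi_t(r)$ with
\[
\p_r\chi_t=1/a,\qquad \p_t\chi_t=B_1,\qquad \chi_p(0)=L/3.
\]
Let $\tau_t=\chi_t^{-1}$. From now on we regard $y_j$, $B_k$, the speed $c_t=1/a$ and the density $\rho=a^2$ as functions of $x=\chi_t(r)$ and $t$. Then $\p_x^2y_j+z_j\rho y_j=0$, and consequently $\p_x^3(y_j^2)=-2z_j(2\rho\,\p_x(y_j^2)+y_j^2\p_x\rho)$. Differentiating $\chi_t(\tau_t(x))=x$ and using $\p_x\tau_t=a$, we find
\begin{equation}\label{flow}
\p_t\tau_t=-\frac{B_1}{c_t},\qquad \p_t\rho=-2\rho\,\p_xB_1-B_1\p_x\rho=\frac12\p_x^3B_2.
\end{equation}

As $|q-z_j|\le CN^2$, the equation for $\varphi_j$ on intervals of length $1/N$ turns Lemma \ref{lem:local} into the pointwise bound $|\varphi|^2+|\varphi'|^2\le N^Ce^{-p}$ for $r\notin(0,r_*)$. Thus $\chi_t(0)=L/3+o(1)$. Since $a=1+o(1)$, we have $\chi_t([0,r_*])\subset[L/4,L/2]$, and
\begin{equation}\label{tails}
y_j^2+(\p_xy_j)^2+|\p_t\rho|\le N^Ce^{-p}\qquad\text{for }x\notin[L/4,L/2].
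\end{equation}

Fix $\kappa_1\in C_0^\infty(L/8,L)$ with $0\le\kappa_1\le1$ and $\kappa_1=1$ on $\mathcal I=[L/5,3L/5]$, and put
\[
\bar c_t=\big(1+\kappa_1(\rho-1)\big)^{-1/2}.
\]
These speeds are smooth, and $\norm{\bar c_t-1}_{C^s}\le C\theta$ by Proposition \ref{prop:imp}. We fix $\theta$ so small that $\bar c_t\in\D_s$. Constants may now depend on $\theta$.

\begin{proposition}\label{prop:close}
For $t\in[p,2p]$ we have $\norm{\Lambda_{\bar c_t}-\Lambda_{\bar c_p}}_Y\le e^{-p/2}$.
\end{proposition}

\begin{proof}
Let $\im\lambda=1$ and $z=\lambda^2$. Let $u$ and $\m$ be as in Lemma \ref{lem:data} for the speed $\bar c_t$. As $\bar c_t=1$ on $[0,L/8]$ and $|\sigma^+(L/8)|<1$, we have $|R|\le e^{-L/4}$. So \eqref{A1} gives
\[
\int_0^\infty(|\p_xu|^2+|\lambda u|^2)\,dx\le C.
\]
On $\mathcal I$ we have $\p_x^2u+z\rho u=0$. There, by \eqref{flow} and differentiation,
\[
u^2\p_t\rho=-\p_x\Xi,\qquad
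\Xi=\sum_{j=1}^n\frac1{z_j}\Big(\rho y_j^2u^2-\frac{(y_j\p_xu-u\p_xy_j)^2}{z_j-z}\Big).
\]
Let $\kappa_2$ be a smooth cutoff supported in $\mathcal I$ and equal to one on $[L/4,L/2]$. By \eqref{A2},
\[
\p_t\m=-z\int\kappa_1u^2\p_t\rho\,dx=-z\int\big((\kappa_1-\kappa_2)u^2\p_t\rho+\Xi\,\p_x\kappa_2\big)\,dx.
\]
The last integrand vanishes on $[L/4,L/2]$. Also $|z-z_j|\ge\sqrt{z_j}$, so that $|z|/|z-z_j|\le CN$. Hence \eqref{tails} gives $|\p_t\m|\le N^Ce^{-p}$, uniformly on the line $\im\lambda=1$. Integrate in $t$, and use \eqref{A3} and $p\asymp N^{1-s}$.
\end{proof}

\begin{proposition}\label{prop:far}
Let $\Delta$ be the maximum of $|c_t(x)-c_p(x)|$ over $x\in\mathcal I$ and $t\in[p,2p]$. Then $\Delta\ge N^{-s}/C$ if $s\ge1/2$, and $\Delta\ge H^{-s}/C$ if $s<1/2$.
\end{proposition}

\begin{proof}
Note that $\Delta=o(1)$. Put $\overline B_k(x)=\int_p^{2p}B_k(x,t)\,dt$ and $\Upsilon=\tau_p-\tau_{2p}$. By \eqref{flow}, on $\mathcal I$ we have
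\begin{equation}\label{three}
\Upsilon=(1+O(\Delta))\frac{\overline B_1}{c_p},\qquad \p_x\Upsilon=O(\Delta),\qquad \p_x^3\overline B_2=O(\Delta).
\end{equation}
By Lemma \ref{lem:local}, $\int_{L/4}^{L/2}\overline B_1\,dx\ge np/(CN^2)$. So there is $x_0\in[L/4,L/2]$ with
\[
\Upsilon(x_0)\ge\frac{np}{CN^2}.
\]

Let $s\ge1/2$, so that $n=1$ and $\Upsilon(x_0)\ge N^{-1-s}/C$. If $f_1(r)=0$, then $\p_t\chi_t(r)=0$ for all $t$, and $\Upsilon$ vanishes at $\chi_p(r)$. By Sturm's comparison theorem there is such a point within $C/N$ of $x_0$. The second relation in \eqref{three} gives $\Delta\ge N^{-s}/C$.

Let $s<1/2$, so that $n=p$ and $\Upsilon(x_0)\ge N^{-2s}/C\ge1/(CH)$. We work on the interval $|x-x_0|\le10/H$, where $\Upsilon=(1+O(\Delta))\Upsilon(x_0)$. Since $z_j=N^2(1+O(N^{-s}))$, we also have $\overline B_1=(1+O(N^{-s}))N^2\overline B_2$. Hence
\[
c_p=\frac{N^2\overline B_2}{\Upsilon(x_0)}+O(\Delta+N^{-s}).
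\]
The third derivative of the first term on the right is $O(\Delta N^{2+2s})=O(\Delta H^3)$. Thus, on our interval, $c_p$ is within $O(\Delta+N^{-s})$ of a quadratic polynomial.

On the other hand, the interval contains four successive turning points of $\mu$. By \eqref{amu}, the three increments of $c_p$ between them alternate in sign and have size at least $H^{-s}/C$. Three successive increments of a quadratic polynomial cannot alternate in sign. Therefore $\Delta+N^{-s}\ge H^{-s}/C$, and the claim follows from $H=o(N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower} for $s<1$]
Take $N=C_5|\log\epsilon|^{1/(1-s)}$, with $C_5$ so large that $e^{-p/2}\le\epsilon$. The lower bounds in Proposition \ref{prop:far} are then comparable to $\omega_s(\epsilon)$. Choose $t$ at which the maximum $\Delta$ is attained. As $\bar c_t=c_t$ on $\mathcal I$, Propositions \ref{prop:close} and \ref{prop:far} show that $\bar c_p$ and $\bar c_t$ have the required properties.
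\end{proof}

\section*{Appendix A: The direct problem}

Since $c=1$ near $x=0$, problem \eqref{wave} is solved by subtracting a cutoff of the free wave and applying the energy method, as in \cite[Appendix A]{KLO}. This needs no smoothness of $c$ and works for all $t>0$. We keep the symbol $\Lambda_c$ for the resulting causal map on $(0,\infty)$, and use the notation of Section \ref{sec:exact}.

\begin{lemma}\label{lem:data}
Let $s>0$ and $\eta>0$. Let $u$ be the solution of $\p_x^2u+\lambda^2c^{-2}u=0$ that decays at $+\infty$ and has $\p_xu(0)=1$, and put $\m(\lambda)=u(0)$. Then
\begin{equation}\label{A1}
i\lambda\m=\frac{1+R}{1-R},\qquad \eta\int_0^\infty\big(|\p_xu|^2+c^{-2}|\lambda u|^2\big)\,dx=\re(i\lambda\m).
\end{equation}
For $c_1,c_2\in\D_s$,
\begin{align}
\m_1-\m_2&=-\lambda^2\int_0^\infty(c_1^{-2}-c_2^{-2})u_1u_2\,dx,\label{A2}\\
\norm{\Lambda_{c_1}-\Lambda_{c_2}}_Y&\le e^{2T}\sup_{\eta=1}|\m_1-\m_2|,\label{A3}\\
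|R_1-R_2|&\le C|\lambda|^{3/2}\big(\norm{\Lambda_{c_1}-\Lambda_{c_2}}_Y+e^{-2T\eta}\big)\qquad\text{if }\eta\ge2.\label{A4}
\end{align}
\end{lemma}

\begin{proof}
The solution $u$ corresponds to a multiple of $\psi$, so \eqref{A1} follows from the definition of $R$ and from \eqref{flux}. Integrating the derivative of the Wronskian of $u_1$ and $u_2$ gives \eqref{A2}. Since $|u(0)|^2\le2\norm{u}_{L^2}\norm{\p_xu}_{L^2}$, \eqref{A1} implies $|\m|\le C/\eta$. Transforming \eqref{wave} in time gives $\widehat{\Lambda_cf}=\m\hat f$. By Plancherel's theorem we obtain \eqref{A3}, and also $\norm{e^{-t}\Lambda_cf}_{L^2(0,\infty)}\le C\norm{f}_{L^2}$.

For \eqref{A4}, let $f=h^{-1}1_{(0,h)}$ with $h=1/(2|\lambda|)$. Then $|\hat f(\lambda)|\ge1/2$ and $\norm{f}_{L^2}^2=2|\lambda|$. Splitting the transform of $(\Lambda_{c_1}-\Lambda_{c_2})f$ at $t=2T$ gives
\[
|\m_1-\m_2|\le C|\lambda|^{1/2}\big(\norm{\Lambda_{c_1}-\Lambda_{c_2}}_Y+e^{-2T\eta}\big).
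\]
Finally, $R=1-2/(1+i\lambda\m)$ and $\re(i\lambda\m)>0$, so $|R_1-R_2|\le2|\lambda||\m_1-\m_2|$.
\end{proof}

\begin{lemma}\label{lem:lip}
Let $s\ge1$ and $c\in\D_s$. Then $|\lambda u|\le C$ on $M$ for all $\eta>0$, and \eqref{kernel} and \eqref{coercive} hold.
\end{lemma}

\begin{proof}
With $b=a'/(2a)$ we have $\p_rw_\pm=\pm i\lambda w_\pm+bw_\mp$. So $\sigma=\sigma^+$ satisfies $\p_r\sigma=-2i\lambda\sigma+b(1-\sigma^2)$, and hence $\p_r|\sigma|\ge-|b|(1-|\sigma|^2)$. As $\sigma(T_0)=0$, we get $|\sigma|\le\tanh\norm{b}_{L^1}$, which is uniformly less than one. By \eqref{flux}, $|\psi_+|^2(1-|\sigma|^2)\le1$ for $r\ge0$. Therefore $i\lambda u=a^{-1/2}(\psi_++\psi_-)/(1-R)$ is bounded. Also, by \eqref{A1}, $\re(i\lambda\m)\ge\gamma$ for a constant $\gamma\in(0,1)$.

Consider the solution of \eqref{timesystem} on the whole line with incoming wave $w_+=\delta(t-r)$, where $\delta$ is the Dirac mass. Its transform is $\psi$, so $R$ is the transform of $k_0=w_-|_{r=0}$. In the coordinates $y=(t+r)/2$ and $\nu=(t-r)/2>0$, integration along characteristics gives
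\[
w_-(y,\nu)=-\frac{b(y)}2-\int_0^\nu\!\int_0^{T_0}b(y-\nu')\,b(y-y'-\nu')\,w_-(y-y',\nu')\,dy'\,d\nu'.
\]
The space $C^{s-1}(\R)$, understood as $L^\infty$ if $s=1$, is an algebra with a translation invariant norm. So successive approximation gives $\norm{w_-(\cdot,\nu)}_{C^{s-1}}\le Ce^{C\nu}$. As $b=0$ on $(-\infty,0]$, the function $w_-(y,\nu)$ vanishes for $y\le0$ and does not depend on $\nu$ for $\nu\ge y$. Thus $k_0(t)=w_-(t/2,T)$ for $t\le2T$, and $k_0$ is bounded in $C^{s-1}((-\infty,2T])$.

The operator $-\p_t\Lambda_c$ has the multiplier $i\lambda\m=1+2R/(1-R)$. Hence $\Lambda^0-\Lambda_c$ is convolution with the causal function $k$ determined by $k'=2k_0+k_0*k'$. Gronwall's inequality bounds $k'$ on $[0,2T]$, and the same equation then bounds it in $C^{s-1}((-\infty,2T])$. This proves \eqref{kernel}. By Plancherel's theorem,
\[
\int e^{-2\eta t}F\,(F+k'*F)\,dt\ge\gamma\int e^{-2\eta t}F^2\,dt,
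\]
and \eqref{coercive} follows as $\eta\to0$.
\end{proof}

\begin{lemma}\label{lem:holder}
Let $0<s<1$, $c\in\D_s$ and $\ell=(1+|\lambda|)^{1-s}$. For $r,r'\in\R$,
\begin{enumerate}
\item[(a)] $\log\norm{\Phi(r)\Phi(r')^{-1}}\le C+|r-r'|(|\eta|+C\ell)$ for all $\lambda$;
\item[(b)] $\big|\log|A(r)/A(r')|-(r-r')\eta\big|\le C+C|r-r'|\ell$ for $\eta\ge0$;
\item[(c)] $|\sigma^\pm(r)|\le C\ell/\eta$ for $\eta>0$;
\item[(d)] $\log|A(r,iN)|-rN\le C(1+N^{1-2s})$ for $0\le r\le T_0$ and $N\ge C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Following \cite{CDS}, let $a_h$ be the convolution of $a$ with a nonnegative mollifier at the scale $h=1/(1+|\lambda|)$. Then $|a_h-a|\le Ch^s$ and $|a_h'|\le C\ell$. By \eqref{system}, the vector $\wt w=S(a_h)U$ satisfies
\[
\p_r\wt w=\big(i\lambda\diag(1,-1)+O(\ell)\big)\wt w.
\]
Moreover $|\wt w|\asymp|w|$, $|\wt w-w|\le Ch^s|w|$, and $|\wt w_-|^2-|\wt w_+|^2=|w_-|^2-|w_+|^2$. Gronwall's inequality gives (a).

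For $w=\phi$, the ratio $\wt\sigma=\wt w_+/\wt w_-$ has modulus at most one. Hence
\[
\p_r\log|\wt w_-|=\eta+O(\ell),\qquad \p_r\wt\sigma=2i\lambda\wt\sigma+O(\ell).
\]
The first equation gives (b), since $|\wt w_-|\asymp|A|$. As $\wt\sigma=0$ near $-\infty$, the second gives $|\wt\sigma|\le C\ell/\eta$. Thus $|\sigma^-|\le C(|\wt\sigma|+h^s)\le C\ell/\eta$. The bound for $\sigma^+$ is proved in the same way, integrating from $+\infty$.

Finally, at $\lambda=iN$, \eqref{flux} and (c) give
\[
\p_r\log\big(|A|^2(1-|\sigma^-|^2)\big)=2N\,\frac{1+|\sigma^-|^2}{1-|\sigma^-|^2}=2N+O(N^{1-2s}),
\]
and (d) follows by integration.
\end{proof}

\end{document}
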